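\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Prism}{{\mathbf{\Delta}}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Nyg}{\mathrm{Nyg}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Tet}{\mathrm{T}_{\mathrm{\acute{e}t}}}
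\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Refl}{\mathsf{Refl}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Loc}{\mathsf{Loc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}

\title{Reflexive $F$-gauges and crystalline local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth $p$-adic formal scheme over the ring of integers of a $p$-adic field. Pentland proved that reflexive sheaves on $X^{\Syn}$ are equivalent to crystalline $\Z_p$-local systems on $X_\eta$, and that the \'etale realization of any perfect complex on $X^{\Syn}$ has rationally crystalline cohomology. We give a short proof. Beyond the theorem of Guo--Reinecke and the foundations of the subject, it uses only commutative algebra over two regular rings. It requires no knowledge of the kernel of the \'etale realization.
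\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic zero, with perfect residue field $k$ of characteristic $p$. Kisin \cite{Kis} attached a Breuil--Kisin module to each lattice in a crystalline Galois representation of $K$. Bhatt--Scholze \cite{BS23} refined his functor to an equivalence between such lattices and prismatic $F$-crystals on $\OO_K$. Over a smooth base one has to allow \emph{analytic} $F$-crystals, which are vector bundles only away from $V(p,I)$.

\begin{theorem}[Guo--Reinecke, {\cite[Theorem A]{GR}}; see also \cite{DLMS}]\label{thm:GR}
For a smooth $p$-adic formal scheme $X$ over $\OO_K$, \'etale realization is an equivalence
\[\Vect^{\varphi,\an}(X_\Prism)\simeq \Loc^{\cris}_{\Z_p}(X_\eta).\]
\end{theorem}

The coefficients for syntomic cohomology are the $F$-gauges of Drinfeld and Bhatt--Lurie, that is, complexes on the stack $X^{\Syn}$. They too have an \'etale realization
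\[\Tet:\Perf(X^{\Syn})\to D^{(b)}_{\mathrm{lisse}}(X_\eta,\Z_p).\]
For $X=\Spf\OO_K$, Bhatt--Lurie identified crystalline lattices with reflexive $F$-gauges \cite[Theorem 6.6.13]{Bha}. For smooth $X$, Guo--Li \cite[Theorem 1.2]{GL} constructed a fully faithful functor $\Pi_X$ from $I$-torsionfree coherent $F$-crystals to $F$-gauges. Pentland then obtained the following result, for $K/\Q_p$ finite \cite[Theorem A]{Pen}. Our purpose is to give it a simpler proof.

\begin{theoremA}[Theorem \ref{thm:main}]
Let $X$ be a smooth $p$-adic formal scheme over $\OO_K$.
\begin{enumerate}
\item The functor $\Tet$ induces an equivalence $\Refl(X^{\Syn})\simeq\Loc^{\cris}_{\Z_p}(X_\eta)$.
\item If $X$ is quasicompact and $\cE\in\Perf(X^{\Syn})$, then $H^i(\Tet(\cE))[1/p]$ lies in $\Loc^{\cris}_{\Q_p}(X_\eta)$ for every $i$.
\end{enumerate}
\end{theoremA}

The proof in \cite{Pen} starts from Theorem \ref{thm:GR} and the functor $\Pi_X$. Its hardest step shows that a coherent $F$-gauge killed by $\Tet$ is $p$-power torsion, by constructing a connection on the Nygaard associated graded. We also start from Theorem \ref{thm:GR}, but we do not need this step. Nor do we assume the existence of $\Pi_X$, the $t$-exactness of $\Tet$, or its compatibility with duals. No result of \cite{Pen} or \cite{GL} is used.

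The torsion statement is still needed to describe all coherent $F$-gauges up to isogeny. In \S\ref{sec:isog}, after Theorem A has been proved, we derive it from a cotangent complex calculation. This recovers the following part of \cite[Corollary 4.1]{Pen}.

\begin{corollary}[Corollary \ref{cor:isog}]
For $X$ smooth and quasicompact, $\Tet$ induces an equivalence $\Coh(X^{\Syn})[1/p]\simeq\Loc^{\cris}_{\Q_p}(X_\eta)$.
\end{corollary}

The separate Theorem B of \cite{Pen}, on filtered $F$-isocrystals for proper $X$, is not treated here.

\textbf{Overview of the proofs}. Locally, a coherent $F$-gauge gives a graded module over $B=A[u,t]/(ut-E)$, where $(A,(E))$ is a Breuil--Kisin prism. The underlying $F$-crystal determines this module on both $\{t\neq0\}$ and $\{u\neq0\}$. The remaining locus $V(u,t)$ has codimension two, so a reflexive $F$-gauge is determined by its $F$-crystal. In the same way, $V(p,E)$ has codimension two in $\Spec A$, so a reflexive $F$-crystal is determined by its analytic restriction. This gives
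\[\Refl(X^{\Syn})\simeq\Refl^{\varphi}(X_\Prism)\simeq\Vect^{\varphi,\an}(X_\Prism),\]
once two points are checked. Frobenius must force local freeness away from $V(p,E)$ (Proposition \ref{prop:free}), and extension across $V(u,t)$ must respect descent data (Lemma \ref{lem:bc}). Part (2) follows from part (1) by passing to double duals.

The idea of extending across $V(u,t)$ comes from the treatment of $\OO_{\mathbf{C}_p}$ in \cite[Proposition 6.6.3]{Bha}, and a footnote in the introduction of \cite{GL} anticipates its use for perfect prisms. Pentland extends across $V(t,p)$ instead, which is why he needs the torsion statement. We follow \cite{Pen} in the definitions, in passing through reflexive $F$-crystals, and in the use of double duals. Lemmas \ref{lem:flat} and \ref{lem:bc} are versions of results of Guo--Li, and our inverse functor is their $\Pi_X$. Proposition \ref{prop:free} is essentially \cite[Proposition 4.13]{DLMS}, and our argument for it adapts \cite[Proposition 4.3]{BMS18}. We prove all of these in full.

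\textbf{Notation}. Put $W=W(k)$, and let $E\in W[x]$ be the Eisenstein polynomial, of degree $e$, of a uniformizer $\pi$ of $K$. Crystalline local systems are those of \cite[Definition 2.31]{GR}, and $\Loc^{\cris}_{\Q_p}(X_\eta)$ is the isogeny category of $\Loc^{\cris}_{\Z_p}(X_\eta)$. Reflexive modules are finitely generated by convention. Cotangent complexes and their exterior powers are $p$-completed. In Rees algebras, $t$ has degree $-1$ and $u$ has degree $1$.

\section{Preliminaries}

\subsection{Stacks}\label{sec:stacks}

The stack $X^{\Syn}$ is obtained from $X^{\Nyg}$ by identifying two open copies $j_{\mathrm{dR}},j_{\mathrm{HT}}:X^{\Prism}\to X^{\Nyg}$ of the prismatization. Thus an object of $\Perf(X^{\Syn})$ is a perfect complex on $X^{\Nyg}$ together with an isomorphism between its two restrictions. Perfect complexes on all three stacks satisfy quasisyntomic descent in $X$ \cite[Remark 5.5.18]{Bha}. We recall two local descriptions.

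\textbf{Quasiregular semiperfectoid rings}. Let $S$ be a $p$-torsionfree quasiregular semiperfectoid ring with initial prism $(C,I)$. Put
\[\Fil^iC=\{c\in C:\varphi(c)\in I^i\},\qquad B_S=\bigoplus_{i\in\Z}\Fil^iC\cdot t^{-i}.\]
By \cite[Theorem 5.5.10, Example 6.1.7]{Bha}, we have $S^{\Prism}=\Spf C$ and $S^{\Nyg}=\Spf(B_S)/\Gm$, and $j_{\mathrm{dR}},j_{\mathrm{HT}}$ are induced by the graded maps
\[\mathrm{can}:B_S\to C[t^{\pm1}],\qquad \varphi:B_S\to\bigoplus_{i\in\Z} I^it^{-i}.\]
The graded pieces of $B_S$ are complete, so perfect graded $B_S$-complexes form a full subcategory of $\Perf(S^{\Nyg})$. For such a complex $P$, put $P_-=j_{\mathrm{dR}}^*P$ and $P_+=j_{\mathrm{HT}}^*P$. These are the degree zero parts of the base changes along $\mathrm{can}$ and $\varphi$. There are linear maps $P_i\to P_-$, invertible for $i\ll0$, and $\varphi$-semilinear maps $P_i\to I^i\otimes_C P_+$. Together they define a semilinear map
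\[\varphi_P:P_-\to P_+[1/I].\]
An $F$-gauge structure on $P$ is an isomorphism $P_+\simeq P_-$, and then $(P_-,\varphi_P)$ is the underlying $F$-crystal.

By descent this gives the restriction functor $\Perf(X^{\Syn})\to\Perf^{\varphi}(X_\Prism)$ to $F$-crystals in perfect complexes. The functor $\Tet$ is restriction, followed by base change to $\OO_\Prism[1/I]^\wedge_p$ and the equivalence of \cite[Corollary 3.7]{BS23}; see \cite[\S6.3]{Bha}. The functor of Theorem \ref{thm:GR} is given by the same last two steps.

\textbf{Breuil--Kisin charts}. Call $X=\Spf R$ \emph{small} if it is connected and $R=R_0\otimes_W\OO_K$, with $R_0$ $p$-completely \'etale over $W\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$. The small opens of a smooth formal scheme form a basis. For $X$ small, put
\[A=R_0[[x]],\qquad \varphi(T_j)=T_j^p,\qquad\varphi(x)=x^p.\]
Then $(A,(E))$ is a prism with $A/E=R$. The rings $R_0$ and $A$ are regular domains, as are their reductions modulo $p$, and $\varphi$ is finite and faithfully flat on both. Let
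\[B=A[u,t]/(ut-E)=\bigoplus_{i\in\Z}E^{\max(i,0)}A\cdot t^{-i},\qquad u=Et^{-1}.\]
This is a regular domain, since $B[1/t]=A[t^{\pm1}]$ and $B/t=R[u]$ are regular. For a graded $B$-module $N$, let $N_-$ and $N_+$ be the degree zero parts of $N[1/t]$ and $N[1/u]$. These are exact functors to $A$-modules, and inverting $ut$ gives an isomorphism
\[\theta:N_-[1/E]\simeq N_+[1/E].\]

There is a map $\rho:\Spf(B)/\Gm\to X^{\Nyg}$, whose restriction to $\{u\ne0\}$ is the composite of $\Spf A\to X^{\Prism}$ with $j_{\mathrm{HT}}$. Its construction is natural in the prism. For a perfect prism it is the identification recalled above, composed with the Frobenius isomorphism between the Nygaard and $I$-adic Rees algebras. See \cite[Proposition 5.5.8, Remark 5.5.19]{Bha}, or the account in \cite[\S3]{Pha}.

Each $B_i$ is finite over the complete Noetherian ring $A$, so perfect complexes on $\Spf(B)/\Gm$ are just perfect graded $B$-complexes. For $\cE\in\Perf(X^{\Syn})$ we write $N(\cE)$ for the graded complex $\rho^*\cE$. If $\cM$ is the underlying $F$-crystal, then $N(\cE)_+=\cM(A)$.

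\textbf{Comparing the two}. Let $C^{(0)}$ be the perfection of the prism $A$, and let $S^{(0)}=C^{(0)}/E$. This is the perfectoid quasisyntomic cover of $R$ obtained by adjoining $p$-power roots of $\pi$ and the $T_j$. A \emph{test ring} is a quasiregular semiperfectoid ring $S$ together with a quasisyntomic cover $S^{(0)}\to S$. Its initial prism $(C,I)$ receives two maps
\[\iota:A\to C^{(0)}\to C,\qquad \alpha:A\to C^{(0)}\xrightarrow{\varphi^{-1}}C^{(0)}\to C.\]
We have $\iota=\alpha\varphi=\varphi\alpha$ and $I=\iota(E)C$. So $\alpha$ extends to a graded map $B\to B_S$, and naturality of $\rho$ shows that the value of $\cE$ on $S^{\Nyg}$ is
\[\cE(S)=N(\cE)\otimes_BB_S.\]
Write $\bigoplus I^it^{-i}=C[u^{\pm1}]$ with $u=\iota(E)t^{-1}$. The composites of $B\to B_S$ with $\mathrm{can}$ and $\varphi$ are given on $A$ by $\alpha$ and $\iota$. Hence, for $P=N\otimes_BB_S$,
\begin{equation}\label{eq:pm}
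P_-=N_-\otimes_{A,\alpha}C,\qquad P_+=N_+\otimes_{A,\iota}C,\qquad \varphi_P(y\otimes c)=\theta(y)\otimes\varphi(c).
\end{equation}

Let $S^{(\bullet)}$ be the $p$-completed \v{C}ech nerve of $R\to S^{(0)}$, with initial prisms $C^{(\bullet)}$ and Rees algebras $B^{(\bullet)}$. Each of the $n+1$ \emph{vertices} $S^{(0)}\to S^{(n)}$ makes $S^{(n)}$ a test ring, and the cosimplicial maps carry vertices to vertices. By descent, $F$-gauges and $F$-crystals on $X$ are cartesian systems of such objects over $S^{(\bullet)}$.

\subsection{Coherent sheaves}

We use the following fact \cite[Lemma 5.15]{BhaCM}: over a Noetherian ring, a derived $J$-complete and $J$-completely flat module is flat.

\begin{lemma}\label{lem:flat}
Let $S$ be a test ring, and put $\bar C=C/I$.
\begin{enumerate}
\item The map $\varphi$ identifies $B_S/t$ with $\bigoplus_iF_iu^i\subset\bar C[u^{\pm1}]$, where the $F_i\subset\bar C$ are $R$-submodules such that $\bar C/F_i$ is flat over $R$.
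\item The maps $\iota,\alpha:A\to C$ and $B\to B_S$ are faithfully flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_\bullet$ be the conjugate filtration on $\bar C$ relative to $C^{(0)}$. The identification in (1) is \cite[Theorem 12.2]{BS22}. By the Hodge--Tate comparison, $F_i=0$ for $i<0$, $F_0=S$, the ring $\bar C$ is the $p$-completed union of the $F_i$, and $F_i/F_{i-1}\simeq(\bigwedge^iL_{S/S^{(0)}})[-i]$ is $p$-completely flat over $S$. Hence $F_i/F_{i-1}$ and $\bar C/F_i$ are $p$-completely flat over $R$. They are derived $p$-complete, so they are flat over $R$.

It also follows that $C$ is $(p,E)$-completely faithfully flat over $C^{(0)}$. The same holds for $C^{(0)}$ over $A$, and therefore for $\iota$ and $\alpha$. These two maps are then flat, and faithfully so because $(p,E)$ lies in the Jacobson radical of $A$.

Thus $B_S[1/t]=C[t^{\pm1}]$ is faithfully flat over $B[1/t]$. The $R[u]$-module $B_S/t$ is the union of the submodules $\bigoplus_iF_{\min(i,j)}u^i$ for $j\geq0$. The first of these is the faithfully flat module $S[u]$, and the successive quotients are the flat modules $(F_j/F_{j-1})\otimes_Ru^jR[u]$. So $B_S/t$ is faithfully flat over $B/t$. Since $t$ is a nonzerodivisor on $B$ and on $B_S$, the higher Tor groups of $B_S$ vanish against $t$-power torsion modules and against $B[1/t]$-modules, hence against all modules. Finally, $\Spec B_S\to\Spec B$ is surjective over both $D(t)$ and $V(t)$.
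\end{proof}

\begin{proposition}
For smooth $X$, the category $\Perf(X^{\Syn})$ has a unique $t$-structure for which $\cE\mapsto N(\cE)$ is $t$-exact on every small open.
\end{proposition}

\begin{proof}
Let $X$ be small and put $N=N(\cE)$. By Lemma \ref{lem:flat}, we have $\tau^{\le0}\cE(S^{(n)})=(\tau^{\le0}N)\otimes_BB^{(n)}$ through every vertex. These complexes are perfect because $B$ is regular, and they form a cartesian system. By \eqref{eq:pm} and Lemma \ref{lem:flat}, truncation commutes with $P\mapsto P_\pm$. So the truncations descend to $X^{\Syn}$ and define a $t$-structure. The functor $N$ is $t$-exact and conservative by faithful flatness.

Two charts of $X$ have a common test ring, namely the completed tensor product of their perfectoid covers over $R$. Hence they give the same $t$-structure. Passing to a small open subset is a flat base change on $B$, so these $t$-structures glue.
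\end{proof}

\begin{definition}[\cite{Pen}]
The heart of this $t$-structure is $\Coh(X^{\Syn})$. For coherent $\cE$, put $\cE^\vee=H^0(R\underline{\mathrm{Hom}}(\cE,\OO))$. The full subcategory on which $\cE\to\cE^{\vee\vee}$ is an isomorphism is $\Refl(X^{\Syn})$.

For $X$ small, $\Refl^{\varphi}(X_\Prism)$ is the category of $\cM\in\Perf^{\varphi}(X_\Prism)$ such that $\cM(A)$ is a reflexive module placed in degree zero.
\end{definition}

We have $N(\cE^\vee)=\mathrm{Hom}_B(N(\cE),B)$. So $\cE$ is reflexive exactly when $N(\cE)$ is a reflexive module on every small open, and $\cE^{\vee\vee}$ is always reflexive. Duals of finitely presented modules commute with flat base change. By Lemma \ref{lem:flat}, an $F$-gauge on a small $X$ is therefore reflexive as soon as $\cE(S^{(0)})$ is the base change of some reflexive graded $B$-module. The same holds for $F$-crystals, with $A\to C^{(0)}$ in place of $B\to B^{(0)}$.

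The values of reflexive objects on $S^{(\bullet)}$ are ordinary modules. No higher coherences will therefore arise in constructing these objects or maps between them.

\section{Reflexive sheaves on \texorpdfstring{$X^{\Syn}$}{XSyn}}

Until Theorem \ref{thm:main}, we assume that $X$ is small. We use the Hartogs extension property in the following form \cite[Tag 0EBJ]{Stacks}. If $Y$ is a regular integral Noetherian scheme and $j:U\to Y$ is an open immersion whose complement has codimension at least two, then $j^*$ and $j_*$ are inverse equivalences between reflexive sheaves on $Y$ and on $U$.

\subsection{Reflexive \texorpdfstring{$F$}{F}-crystals}

For an ideal $J$, write $\varphi(J)$ for the ideal generated by its image under Frobenius.

\begin{lemma}\label{lem:ideal}
Let $J\subset A$ be an ideal with $J\not\subset pA$ and $\varphi(J)[1/E]=J[1/E]$. Then $V(J)\subset V(p,E)$.
\end{lemma}

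\begin{proof}
In a Noetherian domain of characteristic $p$, a nonzero ideal $\mathfrak b$ with $\varphi(\mathfrak b)=\mathfrak b$ satisfies $\mathfrak b=\mathfrak b^2$, so it is the unit ideal. Since $E\equiv x^e$ modulo $p$, this applies to the image of $J$ in $(A/p)[1/x]$ and gives
\begin{equation}\label{eq:x}
x^m\in J+pA\quad\text{for some }m\geq1.
\end{equation}

Next we reduce modulo $x$. Frobenius multiplies the order of vanishing of $J$ along $x=0$ by $p$, and inverting $E$ does not change it. So this order is zero, and the image of $J$ in $R_0$ is nonzero. Let $J_0\subset R_0$ be the $p$-saturation of this image; then $J_0\not\subset pR_0$. Since $E(0)$ is $p$ times a unit, we have $\varphi(J_0)[1/p]=J_0[1/p]$. The ideal $\varphi(J_0)$ is $p$-saturated because $\varphi$ is flat, so $\varphi(J_0)=J_0$. The first observation, applied to $R_0/p$, gives $J_0+pR_0=R_0$ and hence $J_0=R_0$. Thus
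\begin{equation}\label{eq:p}
p^c\in J+xA\quad\text{for some }c.
\end{equation}

By \eqref{eq:x}, it suffices to show that $(A/J)[1/p]=0$. Suppose not. By \eqref{eq:x} and $p$-completeness, $A/J$ is finite over $R_0$, so $(A/J)[1/p]$ is a nonzero affinoid algebra. Hence the set $Z$ of ring maps $z:A\to\OO_{\bar K}$ killing $J$ is nonempty. For any ring map $z:A\to\OO_{\bar K}$, put $v(z)=v_p(z(x))$, so that $v(z\varphi)=p\,v(z)$. By \eqref{eq:x} and \eqref{eq:p},
\[1/m\le v(z)\le c\qquad\text{for all }z\in Z.\]
If $v(z)\neq1/e$ then $z(E)\ne0$, and the hypothesis on $J$ says that $z\in Z$ if and only if $z\varphi\in Z$.

Pick $z\in Z$. If $v(z)>1/e$, then every $z\varphi^n$ lies in $Z$, which violates the upper bound. If $v(z)\le1/e$, use that $\varphi$ is finite and injective to choose $z_0=z,z_1,z_2,\dots$ with $z_{n+1}\varphi=z_n$. Every $z_n$ lies in $Z$, which violates the lower bound.
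\end{proof}

For a prism $(C,I)$, put $U(C)=\Spec C\setminus V(p,I)$.

\begin{proposition}\label{prop:free}
Let $M$ be a finite $A$-module with $\varphi^*M[1/E]\simeq M[1/E]$. Then $M[1/p]$ is projective. If $M$ is torsionfree, it is locally free on $U(A)$.
\end{proposition}

\begin{proof}
The first nonzero Fitting ideal of $M$ cuts out the locus where $M$ is not locally free. Write it as $p^aJ$ with $J\not\subset pA$. Fitting ideals commute with base change, so Lemma \ref{lem:ideal} applies to $J$. This proves the first claim. If $M$ is torsionfree, it is free over the discrete valuation ring $A_{(p)}$, so $a=0$.
\end{proof}

An analytic $F$-crystal $\cV$ is a compatible family of vector bundles $\cV(C)$ on $U(C)$, for $(C,I)\in X_\Prism$, with isomorphisms $\varphi^*\cV(C)[1/I]\simeq\cV(C)[1/I]$. These objects satisfy flat descent \cite[\S3]{GR}, so they too are cartesian systems over $C^{(\bullet)}$.

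\begin{proposition}\label{prop:an}
Restriction is an equivalence $\Refl^{\varphi}(X_\Prism)\simeq\Vect^{\varphi,\an}(X_\Prism)$.
\end{proposition}

\begin{proof}
Let $\cM$ be reflexive. By Proposition \ref{prop:free}, $\cM(C^{(n)})=\cM(A)\otimes_{A,\iota}C^{(n)}$ is a vector bundle on $U(C^{(n)})$, so the functor is defined. By Hartogs extension on $\Spec A$ and flat base change, $\cM(C^{(n)})$ is the module of sections of this bundle.

Conversely, let $\cV$ be an analytic $F$-crystal. Then $M=\Gamma(U(A),\cV(A))$ is a reflexive module extending $\cV(A)$. Flat base change gives
\[\Gamma(U(C^{(n)}),\cV(C^{(n)}))=M\otimes_{A,\iota}C^{(n)}\]
through every vertex. So these modules form a cartesian system of perfect complexes extending $\cV$. The Frobenius structures on the two sides are the same data, because they live on $\Spec C^{(n)}[1/I]\subset U(C^{(n)})$. The two constructions are mutually inverse.
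\end{proof}

\subsection{Reflexive \texorpdfstring{$F$}{F}-gauges}

\begin{lemma}\label{lem:hartogs}
The functor $N\mapsto(N_-,N_+,\theta)$ is an equivalence from reflexive graded $B$-modules to triples consisting of two reflexive $A$-modules and an isomorphism between them over $A[1/E]$. Its inverse is given by
\[N_i=\{y\in N_-:\theta(y)\in E^iN_+\}\cdot t^{-i}.\]
\end{lemma}

\begin{proof}
A triple is the same as a graded reflexive sheaf on the union of $D(t)=\Spec A[t^{\pm1}]$ and $D(u)=\Spec A[u^{\pm1}]$. The complement of this union is cut out by the regular sequence $t,u$, so Hartogs extension applies. The module of global sections is $N_-[t^{\pm1}]\cap N_+[u^{\pm1}]$. Since $u^i=E^it^{-i}$, this is the stated formula.
\end{proof}

The next lemma says that this formula survives base change to a test ring.

\begin{lemma}\label{lem:bc}
Let $N$ be a reflexive graded $B$-module, let $S$ be a test ring, and put $P=N\otimes_BB_S$. Then $P_i\to P_-$ is injective, with image
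\[\{m\in P_-:\varphi_P(m)\in I^iP_+\}.\]
\end{lemma}

\begin{proof}
By flatness, $P$ is $t$-torsionfree and $P_+$ is $I$-torsionfree. So the $P_i$ form a decreasing filtration of $P_-$, with $P_i=P_-$ for $i\ll0$ and $\varphi_P(P_i)\subset I^iP_+$. By induction on $i$, it suffices to prove that the maps
\[P_i/P_{i+1}\to I^iP_+/I^{i+1}P_+\]
are injective. Put $Q=N/tN$ and $G=B_S/t$. The direct sum of these maps is
\begin{equation}\label{eq:gr}
Q\otimes_{R[u]}G\to Q\otimes_{R[u]}\bar C[u^{\pm1}].
\end{equation}

Put $\bar N=N_+/EN_+$, so that $Q[1/u]=\bar N[u^{\pm1}]$. The formula of Lemma \ref{lem:hartogs} shows that $Q$ injects into $Q[1/u]$. As $Q$ is finitely generated, it lies in $Q'=\bar N\otimes_Ru^aR[u]$ for some $a\in\Z$. We may replace $Q$ by $Q'$ in \eqref{eq:gr}: the target is unchanged, and the old source injects into the new one because $G$ is flat over $R[u]$. For $Q'$, Lemma \ref{lem:flat}(1) identifies the map in degree $i$ with
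\[\bar N\otimes_RF_{i-a}\to\bar N\otimes_R\bar C.\]
This is injective because $\bar C/F_{i-a}$ is flat over $R$.
\end{proof}

\begin{theorem}\label{thm:gauge}
Restriction is an equivalence $\Refl(X^{\Syn})\simeq\Refl^{\varphi}(X_\Prism)$.
\end{theorem}

\begin{proof}
If $\cE$ is reflexive then so is $N(\cE)_+$, so the functor is defined. We construct its inverse.

Let $\cM$ be a reflexive $F$-crystal, and put $M=\cM(A)$ and $M^{(n)}=\cM(C^{(n)})$. Define a cosimplicial graded $B^{(\bullet)}$-module, functorial in $\cM$, by
\[P^{(n)}=\bigoplus_{i\in\Z}\{m\in M^{(n)}:\varphi_{\cM}(m)\in I^iM^{(n)}\}\cdot t^{-i}.\]
The inclusion and the Frobenius induce maps
\begin{equation}\label{eq:glue}
P^{(n)}_-\longrightarrow M^{(n)}\longleftarrow P^{(n)}_+.
\end{equation}
No vertex was chosen in these definitions.

The module $\varphi^*M$ is reflexive since $\varphi$ is flat. Let $N$ be the reflexive graded $B$-module attached by Lemma \ref{lem:hartogs} to the triple $(\varphi^*M,M,\varphi_M)$. Now choose any vertex. Since $\iota=\alpha\varphi$, we have
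\[N_-\otimes_{A,\alpha}C^{(n)}=M^{(n)}=N_+\otimes_{A,\iota}C^{(n)},\]
and the map $y\otimes c\mapsto\theta(y)\otimes\varphi(c)$ of \eqref{eq:pm} is the Frobenius of $M^{(n)}$. Lemma \ref{lem:bc} therefore gives
\[N\otimes_BB^{(n)}\simeq P^{(n)},\]
and by \eqref{eq:pm} both maps in \eqref{eq:glue} are isomorphisms. This holds for every vertex, compatibly with the cosimplicial maps. So $P^{(\bullet)}$ is a cartesian system of perfect complexes, and \eqref{eq:glue} makes it an $F$-gauge $\Pi(\cM)$. It is reflexive because $P^{(0)}\simeq N\otimes_BB^{(0)}$, and its underlying $F$-crystal is $\cM$ by construction.

Conversely, let $\cE$ be a reflexive $F$-gauge with underlying $F$-crystal $\cM$. By Lemma \ref{lem:bc} for $N(\cE)$, the natural map $\cE(S^{(n)})\to M^{(n)}[t^{\pm1}]$ identifies $\cE(S^{(n)})$ with $P^{(n)}$. By the definition of $\varphi_{\cM}$ in \S\ref{sec:stacks}, it carries the gluing isomorphism of $\cE$ to \eqref{eq:glue}. Hence $\cE\simeq\Pi(\cM)$, naturally in $\cE$.
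\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be any smooth $p$-adic formal scheme over $\OO_K$. Then $\Tet$ induces an equivalence
\[\Refl(X^{\Syn})\simeq\Loc^{\cris}_{\Z_p}(X_\eta).\]
If $X$ is quasicompact, then for $\cE\in\Perf(X^{\Syn})$ and every $i$ we have
\[H^i(\Tet(\cE))[1/p]\simeq\Tet\big(H^i(\cE)^{\vee\vee}\big)[1/p],\]
and this local system is crystalline.
\end{theorem}

\begin{proof}
Both categories in the first claim satisfy Zariski descent on $X$; for the second category this follows from Theorem \ref{thm:GR}. So we may assume that $X$ is small. On reflexive $F$-gauges, $\Tet$ is then the composite
\[\Refl(X^{\Syn})\to\Refl^{\varphi}(X_\Prism)\to\Vect^{\varphi,\an}(X_\Prism)\to\Loc^{\cris}_{\Z_p}(X_\eta).\]
These functors are equivalences by Theorem \ref{thm:gauge}, Proposition \ref{prop:an} and Theorem \ref{thm:GR}.

Now let $X$ be quasicompact, let $\cF$ be coherent, and let $\cK$ be the kernel or cokernel of $\cF\to\cF^{\vee\vee}$. On a small open, put $M=N(\cF)_+$. Then $N(\cK)_+$ is the kernel or cokernel of $M\to M^{\vee\vee}$. As $M[1/p]$ is projective by Proposition \ref{prop:free}, a power of $p$ kills $N(\cK)_+$. The same power kills the underlying $F$-crystal of $\cK$ on this open, and hence its \'etale realization. By quasicompactness, $\Tet(\cK)[1/p]=0$, so
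\[\Tet(\cF)[1/p]\simeq\Tet(\cF^{\vee\vee})[1/p].\]
By the first claim, this is a crystalline local system in degree zero. Every perfect complex on $X^{\Syn}$ is bounded, so the exact functor $\Tet[1/p]$ commutes with taking cohomology. Taking $\cF=H^i(\cE)$ finishes the proof.
\end{proof}

\section{Coherent sheaves up to isogeny}\label{sec:isog}

This section is not needed for Theorem A. It uses one further result \cite[\S\S5.5--5.6, especially Proposition 5.5.12]{BL}: for $S$ as in \S\ref{sec:stacks}, the natural map of graded rings
\begin{equation}\label{eq:hodge}
B_S/t\to\bigoplus_{i\geq0}\Big(\textstyle\bigwedge^iL_{S/\Z_p}\Big)[-i]
\end{equation}
is an isomorphism after inverting $p$. The following statement is due to Pentland \cite[\S3.1]{Pen}.

\begin{proposition}\label{prop:torsion}
Let $X$ be small and $\cK\in\Coh(X^{\Syn})$. If $N(\cK)_+[1/p]=0$, then $\cK$ is killed by a power of $p$.
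\end{proposition}

\begin{proof}
Write $S=S^{(1)}$, and let $u_1,u_2\in B_S/t$ be the images of $u$ under the two vertices. Put $L=L_{S/\Z_p}[-1]$. Since $S=S^{(0)}\widehat\otimes_RS^{(0)}$, there is an exact triangle
\[\big(L_{S^{(0)}/\Z_p}[-1]\otimes_{S^{(0)}} S\big)^{\oplus2}\to L\to L_{R/\Z_p}\otimes_RS,\]
with one summand for each vertex. Thus $L$ is perfect. It is also $p$-completely flat, so it is finite projective. By \eqref{eq:hodge} and d\'ecalage, $(B_S/t)[1/p]$ is the symmetric algebra on $L[1/p]$.

Invert $p$ in the triangle. The first term has basis $u_1,u_2$, by \eqref{eq:hodge} for the perfectoid ring $S^{(0)}$. The last term is free of rank $d$. Therefore
\begin{equation}\label{eq:poly}
(B_S/t)[1/p]\simeq S[1/p][u_1,u_2,y_1,\dots,y_d]
\end{equation}
is a polynomial ring.

Let $N=N(\cK)$. By \eqref{eq:pm}, the gluing isomorphism and faithful flatness, $N_-[1/p]$ vanishes as well. So the annihilator $\mathfrak a\subset B[1/p]$ of $N[1/p]$ contains $t^m$ and $u^m$ for some $m$. Suppose that $\mathfrak a$ is proper. Then $\mathfrak a\subset(\mathfrak m,t,u)$ for a maximal ideal $\mathfrak m$ of $R[1/p]$.

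By flatness, $\mathfrak a$ generates the annihilator of $\cK(S)[1/p]$ through either vertex. Hence $u_2^m\in(\mathfrak m,u_1)$ in the ring \eqref{eq:poly}. This is impossible, since $S[1/p]/\mathfrak m\ne0$ by faithful flatness. So $N[1/p]=0$, and a power of $p$ kills the finitely generated module $N$.
\end{proof}

\begin{corollary}\label{cor:isog}
Let $X$ be smooth and quasicompact over $\OO_K$. Then $\cF\to\cF^{\vee\vee}$ is an isogeny for every coherent $\cF$, and $\Tet$ induces an equivalence
\[\Coh(X^{\Syn})[1/p]\simeq\Loc^{\cris}_{\Q_p}(X_\eta).\]
\end{corollary}

\begin{proof}
The proof of Theorem \ref{thm:main} shows that the kernel and cokernel of $\cF\to\cF^{\vee\vee}$ satisfy the hypothesis of Proposition \ref{prop:torsion} on every small open. So both are killed by a power of $p$. Hence $\Refl(X^{\Syn})[1/p]\to\Coh(X^{\Syn})[1/p]$ is an equivalence, and Theorem \ref{thm:main} applies.
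\end{proof}

\end{document}
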